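\documentclass[prb,nofootinbib,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Exact Path-Integral Decomposition of Canonical Nonlinearity:\\ Sharp Unavoidable Cost over Variable Supports}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In classical discrete systems, the map from interactions to equilibrium structure is nonlinear because the configurational density of states (CDOS) is not a continuous Gaussian. The part of this canonical nonlinearity (CN) caused by discreteness has been identified with a transport cost $\Tr(M\Omega)$, and separated from the remainder by a path integral. However, that integral relies on a prescribed path, its residual has no definite sign, and its ``unavoidable'' term has not been shown to bound the nonlinearity from below. We replace it by a path-independent integral of the mean-square difference between canonical maps, which is finite for CDOS with different supports. It splits exactly into the least nonlinearity that the support allows and a nonnegative residual. We then determine this least value. On any lattice of scale $d\to0$, and for interactions of reduced variance above one, it is asymptotic to $z\exp(-b^2/d^2)$, where $b$ and $z$ are the length and number of the shortest reciprocal vectors. Moreover, the total CN is asymptotically the sum of this term and the divergence from the discrete Gaussian, uniformly over all CDOS on the lattice. For an arbitrary closed support and widely distributed interactions, the same exponent holds with $b$ the largest spectral gap of a positive measure on the support. For periodic supports we also obtain the prefactor. The trace $\Tr(M\Omega)$ is recovered as an upper bound, which becomes sharp for coarse lattices.
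\end{abstract}

\maketitle

\section{Introduction}

The equilibrium structure of a classical discrete system, such as a substitutional alloy, follows from its interactions through a canonical average. In generalized Ising coordinates\cite{ce} $q=(q_1,\dots,q_f)$ the energy is $\mathbf U\cdot q$, and the average defines the map
\begin{equation}
\phi:\ \mathbf U\mapsto
\frac{\int q\,e^{-\beta\mathbf U\cdot q}\,g(dq)}{\int e^{-\beta\mathbf U\cdot q}\,g(dq)},
\end{equation}
where $g$ is the configurational density of states (CDOS). This map is affine for a Gaussian $g$. A real CDOS is discrete, and the resulting departure from linearity is called canonical nonlinearity (CN).

The CN has usually been measured by the Kullback-Leibler (KL) divergence between $g$ and a Gaussian discretized on the same support. To account for the discretization itself, Yuge introduced the unavoidable CN (UCN),\cite{ucn} given by $\Tr(M\Omega)$. Here $M$ is the second-moment matrix of the discretization cell and $\Omega$ is the Fisher metric. He then proposed the path-integral UCN (PUCN),\cite{pucn} $\int_0^1d\lambda\,\Tr[M(\lambda)\Omega(\lambda)]$, to compare different supports and to split the total CN into the UCN and a residual. Subsequent studies treat rank-deficient parametrizations,\cite{rank} non-inclusive supports,\cite{ra} and finite cells of arbitrary shape.\cite{gen} They retain the second-moment description of the cost.

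However, three issues remain. (i) The PUCN uses a prescribed path and an approximate interpolation of $\Omega$. (ii) At constant $M$ its residual is $\frac12\Tr[M(\Omega(1)-\Omega(0))]$, which can have either sign. If $\Omega$ is read as the inverse covariance, this residual vanishes for every CDOS whose covariance matches the reference. (iii) The trace is the cost of a transport operation, and it has not been shown that every CDOS on the support must carry this much nonlinearity. Reference~\onlinecite{ucn} also leaves open whether the discretization cost and the same-support divergence combine additively.

In the present study, we resolve these issues for a modified path integral, built from the canonical map itself. Results~1 and 2 below set up the integral and its decomposition by adapting known identities of information theory.\cite{verdu,vw,pv,cm} The main contributions are Results~3--5, which evaluate the unavoidable term sharply.

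The closest mathematical work concerns Gaussian mixtures. Poisson summation shows that a discrete Gaussian on a fine lattice is very close to a continuous one after smoothing.\cite{mr,lb} This gives an upper bound for one choice of weights. Lower bounds are known when the number of atoms is constrained and their positions are free.\cite{wv,mwy} In an alloy the positions are prescribed, so we need a lower bound over all weights on a given support. To our knowledge, the sharp bounds of this kind given below are new.

\section{Derivation and Concept}

\subsubsection*{Canonical Nonlinearity and Its Measure}

We fix a Gaussian reference $g_c$ with covariance $\Gamma$ and Fisher metric $\Omega=\Gamma^{-1}$. It may be matched to the real CDOS, and it is held fixed when other CDOS are compared with it. We use affine coordinates in which $g_c$ is standard, so that $\Omega=I_f$, and put $x=-\beta\mathbf U$. Then
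\begin{equation}
Z_g(x)=\int e^{x\cdot q}g(dq),\qquad \phi_g=\nabla\log Z_g,
\end{equation}
and $g_c$ gives $Z_c=e^{|x|^2/2}$ and $\phi_c(x)=x$. We write $\gamma_t$ for the centered Gaussian density of covariance $tI_f$, and $G$ for an independent standard Gaussian vector. We set $D(p:p')=\int p\log(p/p')$.

Any measure of the nonlinearity of a map must specify the range of inputs. We probe $\phi_g$ with $x\sim\gamma_\kappa$, denote this average by $\av{\cdot}$, and put
\begin{equation}
\tau=\frac{\kappa}{1+\kappa}.
\end{equation}
For $\kappa>1$, the interactions typically shift the mean structure by more than its fluctuation in the disordered state.

We consider CDOS with $\int e^{\tau|q|^2/2}g(dq)<\infty$. This includes $g_c$ and every finite CDOS. The normalized measure $w_g\propto e^{\tau|q|^2/2}g$ has the same support as $g$, and every probability measure arises in this way. Define the probability density
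\begin{equation}
\label{eq:p}
p_g(x)=\int\gamma_\tau(x-\tau q)\,w_g(dq)\ \propto\ Z_g(x)\,e^{-|x|^2/2\tau}.
\end{equation}
It is the law of $\tau Q+\sqrt\tau\,G$ with $Q\sim w_g$. For the reference, $w_c=\gamma_{1+\kappa}$ and $p_c=\gamma_\kappa$. The cost between two CDOS is
\begin{equation}
\zeta(g:h)=2D(p_g:p_h).
\end{equation}
Fourier transformation of Eq.~\eqref{eq:p} shows that it vanishes only for $g=h$.

With $F=Z_g/Z_c$ we have $p_g=p_cF/\av F$. The total CN is therefore
\begin{equation}
\label{eq:up}
\begin{split}
\zeta(g_c:g)&=2\left[\log\av F-\av{\log F}\right]\\
&\le2\av{F-1-\log F},
\end{split}
\end{equation}
for any normalization of $g$. Thus $\zeta(g_c:g)/2$ is the gap between the annealed and quenched averages of the reduced excess free energy.

We use two standard inequalities repeatedly. The first is Pinsker's inequality, $\|p_g-p_h\|_1^2\le\zeta(g:h)$. The second follows from the joint convexity of $D$. For a positive-definite matrix $T$ and any coupled pair $(Q,Q')$, the laws of $TQ+T^{1/2}G$ and $TQ'+T^{1/2}G$ have divergence at most
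\begin{equation}
\label{eq:couple}
\tfrac12\,\mathbb E\left[(Q-Q')^{\mathsf T}T(Q-Q')\right].
\end{equation}

\subsubsection*{Exact Path-Integral UCN}

Let $\Omega(\lambda)$, $0\le\lambda\le1$, be any $C^1$ path of symmetric matrices from $\Omega/(1+\kappa)$ to $\Omega$ whose derivative $\dot\Omega$ is positive definite. We deform each CDOS as
\begin{equation}
g_\lambda\propto\exp\left\{\tfrac12q^{\mathsf T}[\Omega-\Omega(\lambda)]q\right\}g .
\end{equation}
The deformed Gaussian has Fisher metric exactly $\Omega(\lambda)$. For the arithmetic interpolation of $\Omega(\lambda)$, the path is the $e$-geodesic from $w_g$ to $g$.

Put $T(\lambda)=\Omega(\lambda)-\Omega(0)$, and let $p_{g,\lambda}$ be the law of $TQ+T^{1/2}G$ with $Q\sim w_g$. In place of a cell moment, we use the second moment of the difference between the canonical maps:
\begin{equation}
M(\lambda)=\int(\phi_{g_\lambda}-\phi_{h_\lambda})(\phi_{g_\lambda}-\phi_{h_\lambda})^{\mathsf T}p_{g,\lambda}\,dx .
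\end{equation}

\textbf{Result 1.} \textit{Let $w_g$ have a finite second moment. For any supports of $g$ and $h$, and for every such path,}
\begin{equation}
\label{eq:path}
\zeta(g:h)=\int_0^1d\lambda\,\Tr\left[M(\lambda)\dot\Omega(\lambda)\right]<\infty .
\end{equation}

This is a matrix form of Verd\'u's mismatched-estimation formula.\cite{verdu,pv} We derive it by stochastic calculus, as in Ref.~\onlinecite{vw}.

\textit{Derivation.} Let $D_\lambda=D(p_{g,\lambda}:p_{h,\lambda})$, and let $Q'$ follow $w_h$ conditioned on a ball $\mathcal B$ of positive mass. Equation~\eqref{eq:couple} gives
\begin{equation}
D_\lambda\le-\log w_h(\mathcal B)+\tfrac12\|T(\lambda)\|\,\mathbb E|Q-Q'|^2 .
\end{equation}
Hence $D_\lambda$ is finite. Letting $\lambda\to0$ and then enlarging $\mathcal B$ shows that $D_\lambda\to0$.

Let $X_\lambda=T(\lambda)Q+\int_0^\lambda\dot\Omega^{1/2}dB$, with $B$ an independent Brownian motion, and put
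\begin{equation}
L^g_\lambda(x)=\int e^{x\cdot q-q^{\mathsf T}Tq/2}\,w_g(dq).
\end{equation}
Then $X_\lambda\sim p_{g,\lambda}$ and $p_{g,\lambda}/p_{h,\lambda}=L^g_\lambda/L^h_\lambda$. Both functions solve $\partial_\lambda L+\frac12\Tr(\dot\Omega\nabla^2L)=0$, and their logarithmic gradients are $m=\phi_{g_\lambda}$ and $m'=\phi_{h_\lambda}$.

By Bayes' formula, $m(X_\lambda)$ is the mean of $Q$ given the history of $X$. Therefore $dW=dX-\dot\Omega m\,d\lambda$ defines a martingale with quadratic variation $T$. It\^o's formula gives
\begin{equation}
\begin{split}
d\log\frac{L^g}{L^h}={}&(m-m')\cdot dW\\
&+\tfrac12(m-m')^{\mathsf T}\dot\Omega\,(m-m')\,d\lambda .
\end{split}
\end{equation}

The stochastic integral has zero mean on $[\lambda_0,1]$ for every $\lambda_0>0$. To see this, note that the canonical distribution of $h_\lambda$ has nonnegative divergence from $w_h$. With Jensen's inequality, this gives
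\begin{equation}
\tfrac12m'^{\mathsf T}Tm'\le x\cdot m'-\log L^h\le x\cdot m'+C(1+|x|).
\end{equation}
Thus $m'$ grows at most linearly in $x$ on this interval, and so does $m$. Taking expectations and letting $\lambda_0\to0$ proves Eq.~\eqref{eq:path}. \hfill$\square$

\subsubsection*{Unavoidable and Residual Contributions}

For a nonempty closed set $S\subset\mathbb R^f$, we define the unavoidable contribution as the least nonlinearity that $S$ allows:
\begin{equation}
\zeta_\kappa(S)=\inf\{\zeta(g_c:g):\ \mathrm{supp}\,g\subset S\}.
\end{equation}

\textbf{Result 2.} \textit{The infimum is attained by a unique $g_S$. Put $\psi_S=p_c/p_{g_S}$. Every CDOS $g$ on $S$ satisfies}
\begin{equation}
\label{eq:dcp}
\zeta(g_c:g)=\zeta_\kappa(S)+2D(p_c:\psi_Sp_g),
\end{equation}
\textit{where the last term is nonnegative and vanishes only for $g=g_S$. Furthermore,}
\begin{equation}
\label{eq:transport}
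\zeta_\kappa(S)\le\tau\int\dist(y,S)^2\,\gamma_{1+\kappa}(y)\,dy .
\end{equation}

\textit{Derivation.} This is a reverse information projection.\cite{cm} Extend Eq.~\eqref{eq:p} to sub-probability measures $w$ on $S$, which form a vaguely compact set. The value $p_w(x)$ is vaguely continuous and uniformly bounded. By Fatou's lemma, $D(p_c:p_w)$ is lower semicontinuous, and it is finite at a point mass. A minimizer therefore exists. Its mass is one, since otherwise normalization would lower the value. Strict convexity gives uniqueness.

Let $\rho=p_g/p_{g_S}$. Minimality gives $\av{\log[1+t(\rho-1)]}\le0$ for $0<t<1$. Dividing by $t$ and using monotone convergence as $t\downarrow0$, we find $\int\psi_Sp_g=\av\rho\le1$. Hence $D(p_c:\psi_Sp_g)\ge0$, with equality only if $\rho=1$. Expanding the logarithm gives Eq.~\eqref{eq:dcp}.

Finally, Eq.~\eqref{eq:transport} follows from Eq.~\eqref{eq:couple} with $T=\tau I_f$, $Q\sim\gamma_{1+\kappa}$, and $Q'$ a nearest point of $S$ to $Q$. \hfill$\square$

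For a fine lattice, the right-hand side of Eq.~\eqref{eq:transport} is asymptotic to $\tau\Tr(M\Omega)$, with $M$ the moment of the Voronoi cell. We next show that the true minimum is much smaller.

\subsubsection*{Sharp Decomposition on a Lattice}

Let $S=a+\Lambda$ be a translate of a full-rank lattice, and let
\begin{equation}
\Lambda^*=\{k:\ k\cdot q\in2\pi\mathbb Z\ \text{for all }q\in\Lambda\}.
\end{equation}
Suppose that $\Lambda^*$ has $z$ shortest nonzero vectors, of length $b$. We take the support $dS$ and put $\epsilon=e^{-b^2/2d^2}$. The discrete Gaussian $g_d$ has weights proportional to $\gamma_1(q)$ at the points $q\in dS$.

\textbf{Result 3.} \textit{Fix $\kappa_0>1$. There is $\delta>0$ such that, as $d\to0$,}
\begin{equation}
\label{eq:pyth}
\zeta(g_c:g)=\left[1+O(\epsilon^\delta)\right]\left\{z\,e^{-b^2/d^2}+\zeta(g_d:g)\right\},
\end{equation}
\textit{uniformly in $a$, in $\kappa\ge\kappa_0$, and over all CDOS $g$ on $dS$. In particular,}
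\begin{equation}
\label{eq:lat}
\zeta_\kappa(dS)=z\,e^{-b^2/d^2}\left[1+O(\epsilon^\delta)\right].
\end{equation}

No closeness of $g$ to a Gaussian is assumed. The discretization cost and the same-support divergence are thus additive, up to an exponentially small relative error. In the original coordinates, $b^2/d^2$ is the minimum of $k^{\mathsf T}\Gamma k$ over the nonzero reciprocal vectors of the support.

\textit{Derivation.} Let $b'$ be the next larger length in $\Lambda^*$, and choose
\begin{equation}
\delta=\min\{1-1/\kappa_0,\ (b'/b)^2-1\}.
\end{equation}
Let $K$ be the set of the $z$ shortest nonzero vectors of $\Lambda^*/d$, and put
\begin{equation}
u(x)=\sum_{k\in K}\cos k\cdot(x-da),\quad
v(x)=\sum_{k\in K}\cos\frac{k\cdot x}{\kappa}.
\end{equation}

First, we evaluate the cost of $g_d$. Let $V$ be the cell volume of $d\Lambda$. With a suitable normalization, $Z_{g_d}/Z_c$ equals
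\begin{equation}
\label{eq:theta}
\theta(x)=V\sum_{q\in dS}\gamma_1(x-q)=1+\epsilon u(x)+O(\epsilon^{1+\delta}),
\end{equation}
uniformly in $x$, by Poisson summation. Distinct vectors of $K$ are at least $b/d$ apart. Hence $\av u=O(\epsilon^\kappa)$ and $\av{u^2}=z+O(\epsilon^\kappa)$. Expanding the first line of Eq.~\eqref{eq:up} yields
\begin{equation}
\label{eq:gd}
\zeta(g_c:g_d)=z\epsilon^2\left[1+O(\epsilon^\delta)\right].
\end{equation}

Second, we derive a sum rule obeyed by every CDOS on the lattice. Fix $q\in dS$ and $k\in K$, and let $X=\tau q+\sqrt\tau\,G$. Then
\begin{align}
\mathbb E\cos k\cdot(X-da)&=\epsilon^{\tau}\cos(\tau k\cdot q-k\cdot da),\\
\mathbb E\cos(k\cdot X/\kappa)&=\epsilon^{\tau/\kappa^2}\cos(k\cdot q-\tau k\cdot q),
\end{align}
where we used $\tau/\kappa=1-\tau$. The two cosines on the right coincide, because $k\cdot q\equiv k\cdot da$ modulo $2\pi$. Also, $\tau-\tau/\kappa^2=1-1/\kappa$. Averaging over $q\sim w_g$, we obtain
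\begin{equation}
\label{eq:sum}
\int\psi\,p_g\,dx=1,\qquad
\psi=1-\epsilon u+\epsilon^{2-1/\kappa}v,
\end{equation}
exactly and for every $g$ on $dS$.

For $\kappa\ge\kappa_0$, the last term of $\psi$ is $O(\epsilon^{1+\delta})$. Write $p_d=p_{g_d}=p_c\theta/\av\theta$. Comparison with Eq.~\eqref{eq:theta} gives
\begin{equation}
\label{eq:close}
\sup_x\left|p_c/p_d-\psi\right|=O(\epsilon^{1+\delta}).
\end{equation}

Third, put $\rho=p_g/p_d$. We have the identity
\begin{equation}
\label{eq:id}
\begin{split}
&\zeta(g_c:g)-\zeta(g_c:g_d)\\
&\qquad=2\av{\rho-1-\log\rho}-2\av{\rho-1}.
\end{split}
\end{equation}
The function $\rho-1-\log\rho$ is nonnegative, and $p_c/p_d=1+O(\epsilon)$ uniformly. The first term on the right is therefore $[1+O(\epsilon)]\,\zeta(g_d:g)$.

For the second term, we apply Eq.~\eqref{eq:sum} to both $g$ and $g_d$:
\begin{equation}
\av{\rho-1}=\int\left(p_c/p_d-\psi\right)(p_g-p_d)\,dx .
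\end{equation}
Equation~\eqref{eq:close} and Pinsker's inequality then give
\begin{equation}
\begin{split}
|\av{\rho-1}|&\le C\epsilon^{1+\delta}\zeta(g_d:g)^{1/2}\\
&\le C\epsilon^\delta\left[\epsilon^2+\zeta(g_d:g)\right].
\end{split}
\end{equation}
Substituting this and Eq.~\eqref{eq:gd} into Eq.~\eqref{eq:id} proves Eq.~\eqref{eq:pyth}. Minimizing over $g$ proves Eq.~\eqref{eq:lat}. \hfill$\square$

The sum rule also constrains the physical map, without any deformation of the CDOS. Since $\av v=z\epsilon^{1/\kappa}$, we have $\av\psi-1=z\epsilon^2[1+o(1)]$, while $\sup|\psi-1|\le z\epsilon[1+o(1)]$. Equation~\eqref{eq:sum} thus forces $\|p_g-p_c\|_1\ge[1-o(1)]\epsilon$. The Gaussian logarithmic Sobolev inequality\cite{gross} states that
\begin{equation}
2D(p:\gamma_\kappa)\le\kappa\int|\nabla\log(p/\gamma_\kappa)|^2p\,dx .
\end{equation}
Combining it with Pinsker's inequality, every $g$ on $dS$ satisfies
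\begin{equation}
\kappa\int|\phi_g(x)-x|^2p_g(x)\,dx\ge[1-o(1)]\,e^{-b^2/d^2}.
\end{equation}

A real support is a bounded subset $S'$ of $dS$. Equation~\eqref{eq:pyth} applies to every CDOS on it, and Eq.~\eqref{eq:lat} bounds $\zeta_\kappa(S')$ from below. The unavoidable term also remains exponentially small. Fix $\kappa$, and suppose that $S'$ contains all points of $dS$ with $|q|\le r/d$. Then
\begin{equation}
\label{eq:bounded}
\liminf_{d\to0}\left[-d^2\log\zeta_\kappa(S')\right]\ge
\min\left\{b^2,\frac{r^2}{(1+\sqrt{2\kappa})^2}\right\}.
\end{equation}

To prove this, let $F$ be the sum in Eq.~\eqref{eq:theta} restricted to $|q|\le r/d$, and put $\ell=r/[d(1+\sqrt{2\kappa})]$. For $|x|\le\sqrt{2\kappa}\,\ell$, all omitted points are at least $\ell$ away from $x$. Hence $|F-1|\le O(\epsilon)+e^{-[1-o(1)]\ell^2/2}$ there. For the other $x$, we have
\begin{equation}
(2\pi)^{-f/2}Ve^{-(|x|+1)^2/2}\le F\le2,
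\end{equation}
and these $x$ have probability $e^{-[1-o(1)]\ell^2}$. Equation~\eqref{eq:up} now gives Eq.~\eqref{eq:bounded}.

As an example, take the standardized magnetization of $N$ Ising spins. Here $\Lambda=2\mathbb Z$, $d=N^{-1/2}$, $b=\pi$, $z=2$ and $r=1$. For fixed $\kappa>1$,
\begin{equation}
[2-o(1)]e^{-\pi^2N}\le\zeta_\kappa(S')\le e^{-[1-o(1)]N/(1+\sqrt{2\kappa})^2},
\end{equation}
whereas $\Tr(M\Omega)=1/(3N)$.

\subsubsection*{Arbitrary Supports}

We now remove the lattice structure. Call a Schwartz function \textit{$b$-limited} if its Fourier transform has compact support in the open ball $|k|<b$. A positive tempered measure $\mu$ has \textit{spectral gap} $b$ if
\begin{equation}
\int\eta\,d\mu=\int\eta\,dq\quad\text{for all $b$-limited }\eta .
\end{equation}
Let $b(S)$ be the supremum of the gaps of positive measures supported in $S$, and set $b(S)=0$ if there are none. Related notions appear in the gap problem of harmonic analysis\cite{polt} and for stealthy point patterns.\cite{gl}

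For each $b>0$ there is a $b$-limited $\eta_0\ge0$ with $\eta_0\ge1$ on the unit ball. Testing against its translates shows that a measure with a gap has uniformly bounded mass on unit balls.

\textbf{Result 4.} \textit{Let $S$ be any nonempty closed set. Let $d\to0$, with $\kappa=\kappa(d)>0$ and $\log(1+\kappa)=o(d^{-2})$. Then}
\begin{align}
\liminf\left[-d^2\log\zeta_\kappa(dS)\right]&\ge b(S)^2,\label{eq:g1}\\
\limsup\left[-\tau d^2\log\zeta_\kappa(dS)\right]&\le b(S)^2.\label{eq:g2}
\end{align}
\textit{In particular, if also $\kappa\to\infty$, then}
\begin{equation}
\label{eq:gap}
-d^2\log\zeta_\kappa(dS)\to b(S)^2 .
\end{equation}

\textit{Derivation.} If $b(S)=0$, Eq.~\eqref{eq:g1} follows from Eq.~\eqref{eq:transport}. Otherwise, take $0<b_0<b_1<b(S)$ and a measure $\mu$ on $S$ with gap $b_1$. The measure $\mu_d(E)=d^f\mu(E/d)$ lies on $dS$ and has gap $b_1/d$. Its mass on unit balls is bounded uniformly for $d\le1$. The CDOS $g=\gamma_1\mu_d$ has $F=\gamma_1*\mu_d$.

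Choose a smooth cutoff $\chi$ that equals one on $|k|\le b_0$ and has compact support in $|k|<b_1$. Split $\gamma_1=\eta_1+\eta_2$, where $\hat\eta_1(k)=\chi(dk)e^{-|k|^2/2}$. The gap gives $\eta_1*\mu_d=1$. The function $\hat\eta_2$ is supported in $|k|\ge b_0/d$. Bounding the $L^1$ norms of its derivatives up to order $f+1$, we find
\begin{equation}
|\eta_2(y)|\le(1+|y|)^{-f-1}e^{-[b_0^2-o(1)]/2d^2}.
\end{equation}
Hence $\sup|F-1|\le e^{-[b_0^2-o(1)]/2d^2}$. Since $F-1-\log F\le(F-1)^2$ for $F\ge1/2$, Eq.~\eqref{eq:up} proves Eq.~\eqref{eq:g1} on letting $b_0\uparrow b(S)$.

For the converse, suppose that $\zeta_\kappa(dS)\le e^{-b_1^2/\tau d^2}$ along a sequence $d\to0$, for some $b_1>0$. We construct a measure on $S$ with gap $b_1$.

Let $w$ be the measure $w_g$ of the minimizer on $dS$. The characteristic function of $p_g$ at $\nu/\tau$ is $e^{-|\nu|^2/2\tau}\hat w(\nu)$. Pinsker's inequality therefore gives
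\begin{equation}
\left|\hat w(\nu)-e^{-(1+\kappa)|\nu|^2/2}\right|\le\zeta_\kappa(dS)^{1/2}e^{|\nu|^2/2\tau}.
\end{equation}
Put $\sigma^2=(1+\kappa)/d^2$, and let $\mu^{(d)}$ be $(2\pi\sigma^2)^{f/2}$ times the law of $Q/d$, with $Q\sim w$. This is a positive measure on $S$. Its Fourier transform at $k$ differs from that of $e^{-|q|^2/2\sigma^2}dq$ by at most
\begin{equation}
(2\pi\sigma^2)^{f/2}\exp\left[-\frac{b_1^2-|k|^2}{2\tau d^2}\right].
\end{equation}
Since $\log\sigma=o(d^{-2})$, this tends to zero uniformly on compact subsets of $|k|<b_1$. By Parseval's identity, every $b_1$-limited $\eta$ satisfies
\begin{equation}
\label{eq:test}
\sup_y\left|\int\eta(q-y)\left[\mu^{(d)}(dq)-e^{-|q|^2/2\sigma^2}dq\right]\right|\to0 .
\end{equation}

Taking $\eta=\eta_0$ bounds the masses of all unit balls, uniformly along the sequence. A subsequence of $\mu^{(d)}$ thus converges vaguely to a positive measure $\mu$ on the closed set $S$. The same bound controls the tails of Schwartz functions. As $\sigma\to\infty$, Eq.~\eqref{eq:test} with $y=0$ yields $\int\eta\,d\mu=\int\eta\,dq$. Hence $b_1\le b(S)$, which proves Eq.~\eqref{eq:g2}. \hfill$\square$

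\subsubsection*{Periodic Supports and Recovery of the Trace Form}

Let $S=\bigcup_{j=1}^n(a_j+\Lambda)$, with distinct cosets. To a probability vector $\alpha=(\alpha_1,\dots,\alpha_n)$ we assign the structure amplitude
\begin{equation}
s_\alpha(k)=\sum_j\alpha_je^{-ik\cdot a_j},\qquad k\in\Lambda^* .
\end{equation}
Let $b$ be the largest radius for which
\begin{equation}
\mathcal C=\{\alpha:\ s_\alpha(k)=0\ \text{for all }0<|k|<b\}
\end{equation}
is nonempty. This radius is finite. Otherwise, compactness would give an atomic measure on the torus with no nonzero Fourier modes. By the maximality of $b$,
\begin{equation}
I(S)=\min_{\alpha\in\mathcal C}\sum_{|k|=b}|s_\alpha(k)|^2>0 .
\end{equation}
Thus $b$ is the radius of the first Bragg shell that cannot be extinguished together with all inner shells, and $I(S)$ is its least intensity.

We denote the average over a cell of $d\Lambda$ by an overline, and define the positive periodic functions
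\begin{equation}
\theta_{\alpha,t}(y)=\sum_{k\in\Lambda^*}s_\alpha(k)\,e^{-t|k|^2/2d^2}e^{ik\cdot y/d}.
\end{equation}

\textbf{Result 5.} \textit{(a) If $d\to0$ and $\kappa d^2\to\infty$, then}
\begin{equation}
\label{eq:per}
\zeta_\kappa(dS)=[I(S)+o(1)]\,e^{-b^2/d^2}.
\end{equation}
\textit{(b) For every fixed $d$,}
\begin{equation}
\zeta_\infty(dS):=\lim_{\kappa\to\infty}\zeta_\kappa(dS)=\min_\alpha\left(-2\,\overline{\log\theta_{\alpha,1}}\right).
\end{equation}
\textit{(c) For a lattice ($n=1$), let $M$ be the second moment of the Voronoi cell of $d\Lambda$. Then}
\begin{equation}
\zeta_\infty(dS)\le\Tr(M\Omega),\qquad
\lim_{d\to\infty}\frac{\zeta_\infty(dS)}{\Tr(M\Omega)}=1 .
\end{equation}

\textit{Derivation.} We reduce $x/\tau$ modulo $d\Lambda$, as in the modulo-lattice channel.\cite{ez} Under $p_g$, the result has density $\theta_{\alpha,1/\tau}$ relative to the uniform law, where $\alpha_j=w_g(d(a_j+\Lambda))$. Under $p_c$, it has density
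\begin{equation}
\vartheta(y)=\sum_{k\in\Lambda^*}e^{-\kappa|k|^2/2\tau^2d^2}e^{ik\cdot y/d}.
\end{equation}
The KL divergence cannot increase under this reduction, so
\begin{equation}
\label{eq:fold}
\zeta_\kappa(dS)\ge2\min_\alpha\overline{\vartheta\log(\vartheta/\theta_{\alpha,1/\tau})}.
\end{equation}
Conversely, the CDOS with weights $V\alpha_j\gamma_1(q)$ on the $j$th coset has $F=\theta_{\alpha,1}$. Equation~\eqref{eq:up} gives
\begin{equation}
\label{eq:perup}
\zeta_\kappa(dS)\le2\av{\theta_{\alpha,1}-1-\log\theta_{\alpha,1}} .
\end{equation}

For (a), take in Eq.~\eqref{eq:perup} the $\alpha$ that attains $I(S)$. Expanding to second order, as for Eq.~\eqref{eq:gd}, gives the upper bound.

In Eq.~\eqref{eq:fold}, both densities tend to one uniformly in $y$ and $\alpha$. Twice their divergence is therefore $[1+o(1)]\,\overline{(\vartheta-\theta_{\alpha,1/\tau})^2}$. Moreover, $\sup|\vartheta-1|=o(e^{-b^2/2d^2})$, because $\kappa\to\infty$. Since $1/(\tau d^2)=1/d^2+o(1)$, Parseval's identity gives
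\begin{equation}
\begin{split}
&e^{b^2/d^2}\,\overline{(\theta_{\alpha,1/\tau}-1)^2}\\
&\qquad\ge[1-o(1)]\sum_{0<|k|\le b}|s_\alpha(k)|^2e^{(b^2-|k|^2)/d^2}.
\end{split}
\end{equation}
If the sum stays bounded along a sequence of weights, all their limit points lie in $\mathcal C$. Its lower limit is thus at least $I(S)$, which proves (a).

For (b), let $\kappa\to\infty$ at fixed $d$. Then $\vartheta\to1$ and $\theta_{\alpha,1/\tau}\to\theta_{\alpha,1}$ uniformly in $y$ and $\alpha$, and the latter functions stay bounded away from zero. The average $\av\cdot$ of a continuous periodic function tends to its cell average. As $\overline{\theta_{\alpha,1}}=1$, Eqs.~\eqref{eq:fold} and \eqref{eq:perup} give the same limit.

For (c), note that $\Tr(M\Omega)=\overline{\dist(y,dS)^2}$. The inequality is the limit $\kappa\to\infty$ of Eq.~\eqref{eq:transport}. For $0<t<1$ and $d\ge1$, the sum $\sum_{q\in dS}e^{-t|y-q|^2/2}$ is bounded by a constant $C_t$. Hence
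\begin{equation}
\theta(y)\le C_tV\exp\left[-\tfrac12(1-t)\,\dist(y,dS)^2\right].
\end{equation}
By (b), $\zeta_\infty(dS)\ge(1-t)\Tr(M\Omega)-O(\log d)$. Since $\Tr(M\Omega)\propto d^2$, letting $d\to\infty$ and then $t\to0$ proves (c). \hfill$\square$

Comparing Eqs.~\eqref{eq:gap} and \eqref{eq:per} at $\kappa=d^{-3}$ shows that $b=b(S)$. The spectral gap of a periodic support is therefore found by a finite sequence of linear feasibility problems.

These results can reverse the ranking of supports given by the trace. For $S_1=\mathbb Z\cup(\mathbb Z+2/5)$, no weights extinguish the first shell. Hence $b=2\pi$ and $I(S_1)=2\cos^2(2\pi/5)$. For $S_2=(2/3)\mathbb Z$ we have $b=3\pi$. The mean-square distances to $dS_1$ and $dS_2$ are $7d^2/300$ and $d^2/27$, so the transport cost favors $S_1$. Yet, in the regime of Eq.~\eqref{eq:per}, the unavoidable nonlinearity of $S_1$ is larger by a factor of order $e^{5\pi^2/d^2}$.

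\section{Conclusion}

We have formulated the cost between two CDOS as a path-independent integral of the difference between their canonical maps. On any support, the total CN splits exactly into the least attainable nonlinearity and a nonnegative residual.

On a fine lattice with $\kappa>1$, the total CN is asymptotically $z\,e^{-b^2/d^2}$ plus the divergence from the discrete Gaussian, uniformly over all CDOS. For widely distributed interactions, the spectral gap of a general support fixes the exponent. For a periodic support, the least Bragg intensity fixes the prefactor.

Our functional replaces that of Ref.~\onlinecite{pucn}, and the transport identities of Refs.~\onlinecite{ucn} and \onlinecite{gen} are unaffected. The trace $\Tr(M\Omega)$ bounds the unavoidable nonlinearity $\zeta_\infty$ of a lattice and gives its coarse limit, but overestimates it exponentially in the fine limit.

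Two questions remain open. At fixed $\kappa$, for general supports and for lattices with $\kappa\le1$, we have located the exponent only between $b(S)^2$ and $(1+1/\kappa)\,b(S)^2$. For bounded supports, we have not determined the sharp exponent when the boundary dominates.

\begin{thebibliography}{99}
\bibitem{ce} J. M. Sanchez, F. Ducastelle, and D. Gratias, Physica A \textbf{128}, 334 (1984).
\bibitem{ucn} K. Yuge, \textit{Unavoidable Canonical Nonlinearity Induced by Gaussian Measures Discretization}, arXiv:2601.08381.
\bibitem{pucn} K. Yuge, \textit{Path-Integral Formulation of Unavoidable Canonical Nonlinearity: Dynamic Discretization Cost over Variable Supports}, arXiv:2604.08784.
\bibitem{rank} K. Yuge, \textit{Orthogonal Decomposition of Discretization-Induced Transport-Information Cost under Rank-Deficient Parametrizations}, arXiv:2605.19505.
\bibitem{ra} K. Yuge, \textit{Representation-Aware Transport-Information Measure for Non-inclusive Discrete Supports}, arXiv:2609.30944.
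\bibitem{gen} K. Yuge, \textit{Exact Transport-Information Correspondence for Generalized Discretization Schemes}, arXiv:2611.06059.
\bibitem{verdu} S. Verd\'u, IEEE Trans. Inf. Theory \textbf{56}, 3712 (2010).
\bibitem{vw} K. Venkat and T. Weissman, \textit{Pointwise Relations between Information and Estimation in Gaussian Noise}, arXiv:1110.6654.
\bibitem{pv} D. P. Palomar and S. Verd\'u, IEEE Trans. Inf. Theory \textbf{52}, 141 (2006).
\bibitem{cm} I. Csisz\'ar and F. Mat\'u\v{s}, IEEE Trans. Inf. Theory \textbf{49}, 1474 (2003).
\bibitem{mr} D. Micciancio and O. Regev, SIAM J. Comput. \textbf{37}, 267 (2007).
\bibitem{lb} C. Ling and J.-C. Belfiore, \textit{Achieving AWGN Channel Capacity with Lattice Gaussian Coding}, arXiv:1302.5906.
\bibitem{wv} Y. Wu and S. Verd\'u, \textit{The Impact of Constellation Cardinality on Gaussian Channel Capacity}, in Proc. 48th Allerton Conference (2010).
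\bibitem{mwy} Y. Ma, Y. Wu, and P. Yang, \textit{On the Best Approximation by Finite Gaussian Mixtures}, arXiv:2404.08913.
\bibitem{gross} L. Gross, Am. J. Math. \textbf{97}, 1061 (1975).
\bibitem{polt} A. Poltoratski, \textit{Spectral Gaps for Sets and Measures}, arXiv:0908.2079.
\bibitem{gl} S. Ghosh and J. L. Lebowitz, Commun. Math. Phys. \textbf{363}, 97 (2018).
\bibitem{ez} U. Erez and R. Zamir, IEEE Trans. Inf. Theory \textbf{50}, 2293 (2004).
\end{thebibliography}

\end{document}
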